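\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\OO{\mathcal O}
\def\eps{\varepsilon}

\begin{document}
\title[Almost sure extinction for stochastic fast diffusion]{Almost sure extinction in finite time for stochastic fast diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that solutions to fast diffusion equations with space dependent, possibly degenerate, linear multiplicative noise vanish in finite time with probability one, whatever the size of the noise and of the initial datum. For $s$-H\"older noise in dimension $d$ and diffusion exponent $\alpha$, this holds when $d(1-\alpha)<2+2s$, with a polynomial bound for the tail of the extinction time. In general the tail is not better than polynomial, and in high dimension the noise can prevent extinction.
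\end{abstract}

\maketitle

\section{Introduction}
Let $\OO\subset\R^d$ be a bounded open set with smooth boundary. We study the equation
\begin{equation}\label{eq}
\left\{\begin{array}{l}
dX(t)-\Delta\Psi(X(t))\,dt=X(t)\,dW(t)\quad\text{in }(0,\infty)\times\OO,\\
X=0\ \text{ on }(0,\infty)\times\partial\OO,\qquad X(0)=x\ \text{ in }\OO,
\end{array}\right.
\end{equation}
where $\Psi(v)=\rho|v|^\alpha\operatorname{sign}v+\tilde\Psi(v)$, $\rho>0$, $0<\alpha<1$, and $\tilde\Psi$ is continuous, nondecreasing and of linear growth, with $\tilde\Psi(0)=0$. The noise is $W=\sum_kf_k\beta_k$, where the $\beta_k$ are independent Brownian motions on a space $(\Omega,\mathcal F,\{\mathcal F_t\},\P)$ satisfying the usual conditions. We regard $f=(f_k)$ as a measurable map from $\OO$ to $\ell^2$ and assume that, for some $s\in[0,1]$ and $L,L'<\infty$,
\begin{equation}\label{H}
|f(\xi)-f(\eta)|\le L|\xi-\eta|^s\quad(\xi\ne\eta),\qquad
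\sum_k|f_kv|_{-1}^2\le L'|v|_{-1}^2\quad(v\in L^2(\OO)).
\end{equation}
The second condition is used only to make (\ref{eq}) well posed in $H^{-1}(\OO)$. The basic example is
\begin{equation}\label{ex}
d\le3,\qquad f_k=\mu_ke_k,\qquad\sum_k\mu_k^2\lambda_k^2<\infty,
\end{equation}
where $e_k,\lambda_k$ are the normalized Dirichlet eigenfunctions and the eigenvalues of $-\Delta$.

For (\ref{ex}) and $x\in L^4(\OO)$, with $\alpha\ge\frac15$ if $d=3$, Barbu, Da Prato and R\"ockner \cite{BDR} proved that $X$ vanishes in finite time with positive probability if $|x|_{-1}$ is small; see also \cite{BDR12}. R\"ockner and Wang \cite{RW} obtained probability one in two situations: when $\Psi$ contains a linear term that dominates the noise, and when the quadratic variation of $|X|_{-1}^2$ has a suitable lower bound in terms of $|X|_{-1}$. Hong, Li and Liu \cite{HLL} obtained it when the noise acts mainly in the direction of $X$; see \cite{FHL} for related results on abstract evolution inclusions. These non-degeneracy conditions are not available for (\ref{ex}), whose coefficients vanish on $\partial\OO$. For $\Psi=\operatorname{sign}$, asymptotic extinction was proved in \cite{BR}, and Gess \cite{G} proved almost sure extinction in finite time for finite dimensional noise, under a mild extra hypothesis. He points out that his argument does not cover $\alpha>0$.

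We prove that extinction has probability one for every $x\in L^4(\OO)$ as soon as $d(1-\alpha)<2+2s$. This covers (\ref{ex}) for all $\alpha\in(0,1)$ and all $\tilde\Psi$. We also show that some restriction on the dimension is necessary.

As in \cite{BDR}, we build a supermartingale from negative Sobolev norms raised to the power $1-\alpha$. Here the norms are localized on small cubes, on which the noise is almost constant. Where the noise is strong, concavity gives a negative It\^o correction, which is a local form of the effect used in \cite{RW,HLL}. Where it is weak, diffusion and a bound on the mass keep the solution from concentrating. The superharmonic weight for the mass appears in \cite{G}, localized estimates for fast diffusion go back to \cite{HP}, and the exponential substitution in Section 4 is a variant of the one in \cite{BR,G}.

We write $\theta=1-\alpha$. The norms of $L^p$ and of $H^{-1}(\OO)$ are $|\cdot|_p$ and $|\cdot|_{-1}$, and $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2$. Functions on $\OO$ are extended by zero. For continuous processes, $dU\le dV$ means that $V-U$ is nondecreasing.

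\section{The main results}
\begin{definition}
A solution to (\ref{eq}) is a continuous adapted process in $H^{-1}(\OO)$ which belongs to $L^2(\Omega\times(0,T)\times\OO)$ for every $T$ and satisfies, $\P$-a.s. for all $j$ and $t$,
\[
\langle X(t),e_j\rangle=\langle x,e_j\rangle+\int_0^t\langle\Psi(X(u)),\Delta e_j\rangle\,du+\sum_k\int_0^t\langle f_kX(u),e_j\rangle\,d\beta_k(u).
\]
\end{definition}

Throughout, $x\in L^4(\OO)$. We recall the usual construction of the solution (cf. \cite{BDRsoc}). For $\lambda\in(0,1)$, mollify the function
$\rho|v|^\alpha\operatorname{sign}v+\tilde\Psi((-\lambda^{-1})\vee v\wedge\lambda^{-1})+\lambda v$
with a kernel supported in $[-\lambda,\lambda]$, and subtract the value at $0$. The resulting functions $\Psi_\lambda$ have bounded first and second derivatives, have linear growth uniformly in $\lambda$, converge to $\Psi$ locally uniformly, and satisfy
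\begin{equation}\label{psi}
\Psi_\lambda(0)=0,\qquad\Psi_\lambda'(v)\ge\lambda+\rho\alpha(|v|+\lambda)^{\alpha-1}.
\end{equation}
By the variational theory \cite[Chapter 4]{LR}, with Galerkin basis $\{e_k\}$, the equation
\begin{equation}\label{app}
dX_\lambda-\Delta\Psi_\lambda(X_\lambda)\,dt=X_\lambda\,dW,\qquad X_\lambda(0)=x,
\end{equation}
has a unique solution in $L^2(\Omega;C([0,T];L^2))\cap L^2(\Omega\times(0,T);H_0^1)$. Since $f$ is bounded, It\^o's formula gives $\E\sup_{t\le T}|X_\lambda|_4^4\le C_T|x|_4^4$. It\^o's formula for $|\cdot|_{-1}^2$, monotonicity and (\ref{H}) then give
\begin{equation}\label{stab}
\E\sup_{t\le T}|X_\lambda-X_{\lambda'}|_{-1}^2\le C\Big(\E\int_0^T|\Psi_\lambda(X_{\lambda'})-\Psi_{\lambda'}(X_{\lambda'})|_2^2\,dt\Big)^{1/2}.
\end{equation}
Hence $X_\lambda$ converges in $L^2(\Omega;C([0,T];H^{-1}))$, and the limit solves (\ref{eq}) by Minty's argument. Estimate (\ref{stab}) remains true if $\Psi_{\lambda'}$ is replaced by $\Psi$ and $X_{\lambda'}$ by any solution to (\ref{eq}), so the solution $X$ is unique. Set
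\[
\tau=\inf\{t\ge0:\ |X(t)|_{-1}=0\}.
\]
Since $e^{-L't}|X(t)|_{-1}^2$ is a nonnegative supermartingale, $X(t)=0$ for all $t\ge\tau$, $\P$-a.s.

\begin{theorem}\label{main}
Assume (\ref{H}) and
\[
\kappa:=\frac1{1-\alpha}-\frac d{2+2s}>0 .
\]
Then $\P(\tau<\infty)=1$ for every $x\in L^4(\OO)$. More precisely, for every $b\in(0,\kappa)$,
\[
\P(\tau>t)\le C\,|x|_4\,t^{-b},\qquad t\ge1,
\]
where $C$ depends only on $d,\alpha,\rho,s,b,L$ and the diameter of $\OO$. In particular, $\E\tau^b<\infty$ for every $b\in(0,\kappa)$.
\end{theorem}

\begin{remark}
In example (\ref{ex}) we have $\sum_k|f_k|_{H^2}^2<\infty$. For $d\le3$, functions in $H^2$ are multipliers of $H_0^1$. By the Sobolev embeddings, (\ref{H}) therefore holds with $s=1$ if $d=1$, with any $s<1$ if $d=2$, and with $s=\frac12$ if $d=3$. So the theorem applies to every $\alpha\in(0,1)$, with, respectively,
\[
b<\frac1{1-\alpha}-\frac14,\qquad b<\frac1{1-\alpha}-\frac12,\qquad b<\frac\alpha{1-\alpha}.
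\]
In any dimension, a Lipschitz map $f$ satisfies (\ref{H}) with $s=1$: write $v=\operatorname{div}F$ with $|F|_2=|v|_{-1}$, and $f_kv=\operatorname{div}(f_kF)-\nabla f_k\cdot F$. The condition then reads $\alpha>\frac{d-4}d$, which includes the range $\alpha\ge\frac{d-2}{d+2}$ mentioned in \cite{BDR}.
\end{remark}

The second theorem shows that the polynomial tail cannot be replaced by an exponential one, and that the hypothesis $\kappa>0$ cannot simply be dropped.

\begin{theorem}\label{neg}
Let $\OO$ be connected, let $\tilde\Psi=0$, and let $x$ be bounded, continuous and strictly positive in $\OO$.
\begin{enumerate}
\item[(i)] If $W=\mu_1e_1\beta_1$ with $\mu_1\ne0$, there are $c,b>0$ such that $\P(\tau>t)\ge ct^{-b}$ for $t\ge1$.
\item[(ii)] There is $d_0(\alpha)<\infty$ such that, if $d>d_0(\alpha)$, one can find $f_k\in C_c^\infty(\OO)$, independent of $x$, with $\sum_k|f_k|_{C^1}^2<\infty$ and $\P(\tau=\infty)>0$.
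\end{enumerate}
\end{theorem}

\begin{remark}
Without noise, bounded solutions vanish in finite time in every dimension, so the survival in (ii) is caused by the noise. We do not claim that $\kappa$ is the optimal exponent. For Lipschitz noise, the dimensions $4/(1-\alpha)\le d\le d_0(\alpha)$ are left open.
\end{remark}

\section{Proof of Theorem \ref{main}}
By scaling, it suffices to treat a slowly varying noise on a large domain.

\begin{proposition}\label{prop}
Let $d(1-\alpha)<4$ and $\eps\in(0,1)$. There are $\delta_0,C_0>0$, depending only on $d,\alpha,\rho,\eps$, with the following property. If $\OO\subset B(0,R)$, $R\ge1$, and, in addition to (\ref{H}),
\begin{equation}\label{slow}
|f(\xi)-f(\eta)|\le\delta(1+|\xi-\eta|),\qquad\delta:=\delta_0R^{-\eps},
\end{equation}
then $\P(\tau>C_0R^2)\le C_0R^{3d/4}|x|_4$.
\end{proposition}

To deduce the theorem, translate so that $\OO\subset B(0,R_0)$, $R_0=\operatorname{diam}\OO$. For $u>0$ and $0<r\le R_0$, the process $u^{-1}X(r^2u^\theta t,r\xi)$ solves (\ref{eq}) on $r^{-1}\OO$. Its nonlinearity is $u^{-\alpha}\Psi(u\,\cdot)$, with the same $\rho$ and $\alpha$, and its noise coefficient is $ru^{\theta/2}f(r\,\cdot)$. Thus (\ref{slow}) holds with $R=R_0/r$ if $Lr^{1+s}u^{\theta/2}\le\delta_0(r/R_0)^\eps$, and in that case
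\[
\P(\tau>C_0R_0^2u^\theta)\le Cr^{-d}u^{-1}|x|_4.
\]
Given $t\ge1$, define $u$ by $t=C_0R_0^2u^\theta$ and take $r=c\,t^{-1/(2+2s-2\eps)}$ with $c$ small. We get $\P(\tau>t)\le C|x|_4\,t^{d/(2+2s-2\eps)-1/\theta}$, which is the assertion if $\eps$ is small.

\medskip
We turn to the proposition. Until the last paragraph of this section, $X$ denotes the solution $X_\lambda$ to (\ref{app}). The positive constants $c,C$ depend only on $d,\alpha,\rho,\eps$, and $\delta_0$ will be chosen last. Fix an integer $n\ge2$ with $2n\eps\ge d+2$.

\subsection*{Step 1. Local norms}
Let $G>0$ be the kernel of $(1-\Delta)^{-1}$ on $\R^d$. Put $(v,w)=\langle v,G*w\rangle$ and $\|v\|^2=(v,v)$. We shall use that
\begin{equation}\label{norm}
\begin{gathered}
\sum_k\|v_k\|^2\le\|w\|^2\ \text{ if }\Big(\sum_kv_k^2\Big)^{1/2}\le w,\qquad\|vw\|^2\le\|v^2\|\,\|w^2\|,\\
c\int_Iv\le\|v\|\le|v|_2\ \text{ if $v\ge0$ and $I$ is a unit cube.}
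\end{gathered}
\end{equation}
The first line follows from $G>0$ and the Cauchy--Schwarz inequality. The second holds because $\|\cdot\|$ is the norm of $H^{-1}(\R^d)$.

Let $\Gamma$ be the set of $y\in\Z^d$ such that $I_y=y+[0,1)^d$ meets $\OO$, so that $\#\Gamma\le CR^d$. For $y\in\Gamma$ let $f^y$ be the value of $f$ at some point of $I_y\cap\OO$, and set
\[
\nu_y=|f^y|+\delta,\qquad\omega_y(\xi)=(1+|\xi-y|^2)^{1/2},\qquad\chi_y=e^{-\omega_y/2}.
\]
We work at two levels $i\in\{0,1\}$. For a given level define
\begin{gather*}
Y=(X-i)^+,\qquad\zeta=\int_i^{i+Y}2(v-i)\Psi_\lambda'(v)\,dv,\qquad D_y=\int\chi_y^2Y^2\zeta,\\
a_y=\|\chi_yY^2\|^{1/2},\qquad\hat a_y=\max_{z\in\Gamma}e^{-|y-z|/8}a_z,\qquad m_y=a_y^{-2}\|\omega_y^2\chi_yY^2\|.
\end{gather*}
We write $a_{y,i}$ when the level has to be shown. All $a_y$ are positive unless $Y=0$. Call $y$ a \emph{peak} if $\hat a_y=a_y$, and let $\mathcal P$ be the set of peaks.

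\begin{lemma}\label{geo}
Assume $Y\ne0$ and let $\Lambda\ge1$.
\begin{enumerate}
\item[(a)] $1\le m_y\le C(\hat a_y/a_y)^{\theta/2}$.
\item[(b)] If $\hat a_y\le\Lambda a_y$, then $D_y\ge c_\Lambda a_y^4(a_y+i+\lambda)^{\alpha-1}$.
\item[(c)] Let $F\ge0$ be such that $F(a)/a^\theta$ is nondecreasing, and let $\varpi_y>0$ satisfy $\varpi_y\le C(1+|y-z|)^{2n}\varpi_z$ for $y,z\in\Gamma$. Then
\[
\sum_{y\in\Gamma}\varpi_yF(\hat a_y)\le C\sum_{z\in\mathcal P}\varpi_zF(a_z).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\|1_{I_z}Y^2\|\le Ca_z^2\le Ce^{|y-z|/4}\hat a_y^2$. Therefore
\[
\sum_{|z-y|>J}\|1_{I_z}\omega_y^2\chi_yY^2\|\le Ce^{-J/8}\hat a_y^2\le\tfrac12a_y^2
\]
for $J=C'+16\log(\hat a_y/a_y)$ with $C'$ large. It follows that $m_y\le CJ^2$, which gives (a).

In case (b) we have $J\le C_\Lambda$, so there is $z$ with $|z-y|\le C_\Lambda$ and $\|1_{I_z}Y^2\|\ge c_\Lambda a_y^2$. Since $d(1-\alpha)\le6+2\alpha$, the Sobolev inequality gives $\|1_{I_z}Y^2\|\le C\mu^2$, where $\mu=|Y|_{L^{3+\alpha}(I_z)}$. By (\ref{psi}), $\zeta\ge\rho\alpha Y^2(Y+i+\lambda)^{\alpha-1}$. Hence
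\[
D_y\ge c_\Lambda\int_{I_z\cap\{Y\ge\mu/2\}}Y^{3+\alpha}\Big(\frac Y{Y+i+\lambda}\Big)^{\theta}\ge c_\Lambda\,\mu^4(\mu+i+\lambda)^{\alpha-1}.
\]
The last expression increases with $\mu$, and $\mu\ge c_\Lambda a_y$. This proves (b).

For (c), let $z=z(y)$ attain the maximum that defines $\hat a_y$. By the triangle inequality, $z$ is a peak. Moreover,
$\varpi_yF(\hat a_y)\le C(1+|y-z|)^{2n}e^{-\theta|y-z|/8}\varpi_zF(a_z)$, and it remains to sum over $y$.
\end{proof}

\subsection*{Step 2. Evolution of the local norms}
Let $j\in C^2(\R)$ be convex and vanish on $(-\infty,0]$, with $j''$ bounded, and let $0\le\varphi\in C^2(\overline\OO)$. Put $\zeta_j(v)=\int_0^vj'\Psi_\lambda'$. Apply It\^o's formula (see \cite{K}), drop the term $-\langle j''(X)\Psi_\lambda'(X)|\nabla X|^2,\varphi\rangle$, and integrate by parts, using that $\zeta_j(X)$ has zero trace. This gives
\begin{equation}\label{ito}
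\begin{split}
d\langle j(X),\varphi\rangle\le{}&\langle\zeta_j(X),\Delta\varphi\rangle\,dt+\tfrac12\langle j''(X)X^2|f|^2,\varphi\rangle\,dt\\
&+\sum_k\langle j'(X)Xf_k,\varphi\rangle\,d\beta_k .
\end{split}
\end{equation}
By approximation, (\ref{ito}) holds for $j(v)=((v-i)^+)^2$, with $j''=2\cdot1_{\{v>i\}}$. It also holds for $j(v)=v^+$, without the term containing $j''$. In particular, for $\phi(\xi)=2-|\xi|^2/R^2$, which takes values in $[1,2]$ on $\OO$,
\begin{equation}\label{mass}
d\langle X^+,\phi\rangle\le-\frac{2d}{R^2}\,|\Psi_\lambda(X^+)|_1\,dt+d(\text{martingale}).
\end{equation}

\begin{lemma}\label{evo}
As long as $Y\neq0$,
\[
da_y\le\Big(\frac{\mathcal D_y}{4a_y^3}+2\mathcal E_ya_y\Big)dt+a_y\sum_k\sigma_k^y\,d\beta_k,
\]
where
\begin{equation}\label{E}
|\sigma^y-f^y|^2\le\mathcal E_y\le C\delta^2m_y+Ci\,\nu_y^2a_y^{-2}.
\end{equation}
Moreover, for a constant $\eps_0=\eps_0(d)>0$,
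\begin{equation}\label{D}
\mathcal D_y\le\begin{cases}-D_y+Ca_y^3\int\chi_y^{1/2}\Psi_\lambda(X^+)&\text{if }i=0,\\-D_y&\text{if }i=1\text{ and }|X^+|_1\le\eps_0.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
We omit the index $y$, except in $f^y$. Let $B=a^4$ and $U=G*(\chi Y^2)$. The paths of $X$ are continuous in $L^2$ and locally bounded in $L^4$, hence continuous in $L^{3+\alpha}$. So $B$ is continuous. Write
\[
1_{\{X>i\}}Xf=Yf^y+Z,\qquad Z=Y(f-f^y)+i\,1_{\{X>i\}}f.
\]
If $p_u$ is the kernel of $e^{u\Delta}$ on $\R^d$, then $\|v\|^2=\int_0^\infty e^{-u}\int\langle v,p_{u/2}(\cdot-z)\rangle^2\,dz\,du$. Apply (\ref{ito}) to $\langle Y^2,\chi\,p_{u/2}(\cdot-z)\rangle$, square this nonnegative process, and integrate over $z$ and $u>u_0$. Since $Y^2$ and $\zeta$ belong to $L^2$, we may let $u_0\to0$, and we obtain
\[
dB\le(\mathcal D+\mathcal N)\,dt+4B\sum_k\sigma_k\,d\beta_k,
\]
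where
\begin{gather*}
\mathcal D=2\langle\zeta,\Delta(\chi U)\rangle,\qquad\sigma_k=f_k^y+B^{-1}(\chi Y^2,\chi YZ_k),\\
\mathcal N=2(\chi Y^2,\chi|Yf^y+Z|^2)+4\sum_k\|\chi Y(Yf_k^y+Z_k)\|^2.
\end{gather*}
Consequently the drift of $a=B^{1/4}$ is at most $\mathcal D/(4a^3)+a\big(\mathcal N/(4B)-\frac32|\sigma|^2\big)$. When the squares are expanded, all explicit occurrences of $f^y$ cancel:
\[
\frac{\mathcal N}{4B}-\frac32|\sigma|^2=\frac{(\chi Y^2,\chi|Z|^2)}{2B}+\frac1B\sum_k\|\chi YZ_k\|^2-\frac32|\sigma-f^y|^2.
\]
Put $\mathcal E=a^{-2}\|\chi|Z|^2\|$. The first term on the right is at most $\mathcal E/2$, and by (\ref{norm})
\[
|\sigma-f^y|^2\le B^{-1}\sum_k\|\chi YZ_k\|^2\le\mathcal E.
\]
By (\ref{slow}), $|Z|\le C\omega(\delta Y+i\nu)$. This proves the differential inequality and (\ref{E}).

To prove (\ref{D}), note that $\Delta U=U-\chi Y^2$ and $|\nabla\chi|+|\Delta\chi|\le C\chi$. With $H=G+|\nabla G|$ we get
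\[
\mathcal D\le-2D+C\iint H(\xi-\eta)\chi(\xi)\chi(\eta)\,\zeta(\xi)Y(\eta)^2\,d\xi\,d\eta.
\]
The kernel $H$ is integrable, and $H(z)=O(e^{-|z|})$ away from the origin. Since $\zeta$ is a nondecreasing function of $Y$, we have $\zeta(\xi)Y(\eta)^2\le(\zeta Y^2)(\xi)+(\zeta Y^2)(\eta)$. Also $\chi(\xi)\le e^{|\xi-\eta|/2}\chi(\eta)$. Hence the part of the double integral over a symmetric set $S$ is at most
\begin{equation}\label{sym}
2D\,\sup_\xi\int_{\{\eta:\,(\xi,\eta)\in S\}}H(\xi-\eta)e^{|\xi-\eta|/2}\,d\eta.
\end{equation}
If $i=1$, the integrand vanishes outside $S=\{X>1\}\times\{X>1\}$, and $\{X>1\}$ has measure at most $\eps_0$. So (\ref{D}) follows from (\ref{sym}) for $\eps_0$ small.

If $i=0$, take $S=\{|\xi-\eta|<c\}$ with $c$ so small that its contribution to $\mathcal D$ is at most $D/2$. On the complement use $\int_I\chi Y^2\le Ca^2$ for unit cubes $I$. We obtain $\mathcal D\le-\frac32D+C_1a^2\int\chi\zeta$. The set $\{\chi Y^2\ge2C_1a^2\}$ contributes at most $D/2$ to the last term. Elsewhere $\zeta\le2Y\Psi_\lambda(X^+)\le Ca\chi^{-1/2}\Psi_\lambda(X^+)$. This proves (\ref{D}).
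\end{proof}

For a nondecreasing function $F$ of class $C^2$, the drift of $F(a_y)$ is thus at most
\[
\mathcal L_yF:=F'(a_y)\Big(\frac{\mathcal D_y}{4a_y^3}+2\mathcal E_ya_y\Big)+\frac12a_y^2F''(a_y)|\sigma^y|^2,
\]
and $\frac12|f^y|^2-\mathcal E_y\le|\sigma^y|^2\le2|f^y|^2+2\mathcal E_y$.

\subsection*{Step 3. The level $i=1$}
Let
\[
g(a)=a^\theta\big((1-1/a)^+\big)^{n+1},\qquad w_y=(\delta/\nu_y)^{2n}.
\]
As $g$ vanishes on $[0,1]$, $g(a_y)$ is a $C^2$ function of $a_y^4$, and we put $\mathcal L_yg=0$ when $a_y\le1$. We claim that there are constants $A\ge2$ and $K$ such that, if
\begin{equation}\label{good}
|X^+|_1\le\eps_0,\qquad\text{and}\qquad a_{y,1}<A\ \text{ whenever }|f^y|\le K\delta,
\end{equation}
then
\begin{equation}\label{gsum}
\sum_yw_y\mathcal L_yg\le C\delta^{2n}\,\#\{y:\ a_{y,1}>1\}.
\end{equation}

As $a\to\infty$ we have $ag'/g\to\theta$ and $a^2g''/g\to-\alpha\theta$. So for large $a_y$, (\ref{D}) gives $\mathcal L_yg\le(C\mathcal E_y-c|f^y|^2)g(a_y)$. By (\ref{E}) and Lemma \ref{geo}(a), we can fix $A$ so large that
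\[
\mathcal L_yg\le C\delta^2g(\hat a_y)-c\nu_y^2g(a_y)\qquad\text{if }a_y\ge A.
\]
On $(1,A)$ we have $g'\ge c(a-1)^n$ and $g+g'+|g''|\le C(a-1)^{n-1}$. Therefore
\[
\mathcal L_yg\le C\nu_y^2m_y(a_y-1)^{n-1}-c(a_y-1)^nD_y\qquad\text{if }1<a_y<A.
\]
For $\Lambda\ge2$ let $\Gamma_\Lambda=\{y:1<a_y<A,\ \hat a_y\le\Lambda a_y\}$. On $\Gamma_\Lambda$, Lemma \ref{geo} gives $m_y\le C_\Lambda$ and $D_y\ge c_\Lambda$. If $1<a_y<A$ and $y\notin\Gamma_\Lambda$, then $\hat a_y>\Lambda$, so $m_y\le C\hat a_y^{\theta/2}\le C\Lambda^{-\theta/2}g(\hat a_y)$.

By (\ref{slow}), $\nu_z\le C(1+|y-z|)\nu_y$. Hence Lemma \ref{geo}(c) applies to the weights $w_y$ and $w_y\nu_y^2$, and yields
\begin{align*}
\sum_yw_y\mathcal L_yg\le{}&C\sum_{y\in\mathcal P}w_y\big(\delta^2+\Lambda^{-\theta/2}\nu_y^2\big)g(a_y)-c\sum_{a_y\ge A}w_y\nu_y^2g(a_y)\\
&+\sum_{y\in\Gamma_\Lambda}w_y\big[C_\Lambda\nu_y^2(a_y-1)^{n-1}-c_\Lambda(a_y-1)^n\big],
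\end{align*}
with $c,C$ independent of $\Lambda$ and $K$. If $a_y\ge A$, then $\delta<\nu_y/K$ by (\ref{good}). So, for $\Lambda$ and $K$ large, the second sum absorbs the peaks with $a_y\ge A$. The peaks with $1<a_y<A$ belong to $\Gamma_\Lambda$, and their contribution can be included in the third sum by enlarging $C_\Lambda$. By Young's inequality each bracket is at most $C\nu_y^{2n}$. Since $w_y\nu_y^{2n}=\delta^{2n}$, this proves (\ref{gsum}). The claim remains true if $K$ is enlarged.

\subsection*{Step 4. The level $i=0$}
Assume $X^+\ne0$, and let
\[
h(a)=(1+a)^\theta-1,\qquad\pi(a)=a(1+a)^{-\alpha}(a+\lambda)^{\alpha-1}\ge\frac a{1+a}.
\]
The function $h$ is concave, $h(a)/a^\theta$ is nondecreasing, $h'\le1$, $ah'+a^2|h''|\le Ch$, and $a^2h''\le-ch$ for $a\ge1$. By Lemmas \ref{evo} and \ref{geo}(a),
\[
\mathcal L_yh\le C\int\chi_y^{1/2}\Psi_\lambda(X^+)-\frac{h'(a_y)D_y}{4a_y^3}+C\delta^2h(\hat a_y)-c|f^y|^2h(a_y)1_{\{a_y\ge1\}}.
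\]
Sum over $y$, using $\sum_y\chi_y^{1/2}\le C$, Lemma \ref{geo}(b) with $\Lambda=1$, and Lemma \ref{geo}(c):
\[
\sum_y\mathcal L_yh\le C_2|\Psi_\lambda(X^+)|_1+\sum_{y\in\mathcal P}\Big[\big(C\delta^2-c|f^y|^21_{\{a_y\ge1\}}\big)h(a_y)-c\,\pi(a_y)\Big].
\]
Fix $K$ so large that also $cK^2\ge C$ here, and assume (\ref{good}). The coefficient of $h(a_y)$ can be positive only if $a_y<1$ or $|f^y|\le K\delta$. In the latter case $(X^+)^2\le2((X-1)^+)^2+2$ gives $a_{y,0}^2\le2A^2+2\|\chi_y\|$. In both cases $a_y\le C$, so $h(a_y)\le C\pi(a_y)$. Thus, for $\delta_0$ small,
\begin{equation}\label{hsum}
\sum_y\mathcal L_yh\le C_2|\Psi_\lambda(X^+)|_1-c\,\Pi,\qquad\Pi:=\sum_{y\in\mathcal P}\pi(a_{y,0}).
\end{equation}

\subsection*{Step 5. The supermartingale}
Define the continuous process
\[
V=\langle X^+,\phi\rangle+\frac{2d}{C_2R^2}\sum_yh(a_{y,0})+\sum_yw_y\,g(a_{y,1}),
\]
and let $\Sigma=\sum_ya_{y,0}$. We have $\int_{I_y}X^+\le Ca_{y,0}$ and $\sum_ya_{y,0}^4\le C|X|_4^4$ by (\ref{norm}). Also $h(a)\le a$, $g(a)\le a$ and $a_{y,1}\le a_{y,0}$. Hence
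\begin{equation}\label{V}
|X^+|_1\le V\le C\Sigma\le CR^{3d/4}|X|_4 .
\end{equation}
Let $\eps_1=\min\{1,\eps_0,(K+1)^{-2n}g(A)\}$ and suppose that $\lambda<V<\eps_1$. Then $X^+\ne0$. Moreover (\ref{good}) holds, because $w_y\ge(K+1)^{-2n}$ when $|f^y|\le K\delta$. By (\ref{mass}), (\ref{gsum}), (\ref{hsum}) and the inequality $\delta^{2n}R^d\le\delta_0^{2n}R^{-2}$, the drift of $V$ is at most
\[
R^{-2}\big(-c\,\Pi+C\delta_0^{2n}\,1_{\{\max_ya_{y,0}>1\}}\big).
\]
If $\max_ya_{y,0}>1$, then $\Pi\ge\frac12\ge\frac12V^\alpha$, since the maximum is attained at a peak. Otherwise, Lemma \ref{geo}(c) with $F(a)=a$ gives $\Pi\ge c\Sigma(\Sigma+\lambda)^{\alpha-1}$, and this is at least $cV^\alpha$ by (\ref{V}) and $V>\lambda$. We now fix $\delta_0$ small and conclude that
\begin{equation}\label{drift}
dV\le-c_1R^{-2}V^\alpha\,dt+d(\text{local martingale})\qquad\text{while }\lambda<V<\eps_1.
\end{equation}

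Let $v$ solve $v'=-c_1R^{-2}v^\alpha$, $v(0)=\eps_1$. It reaches zero at $T=\eps_1^\theta R^2/(\theta c_1)$. The stopping time
\[
\varsigma=\inf\{t:\ V(t)\le\lambda\text{ or }V(t)\ge v(t)\}
\]
is smaller than $T$. Before $\varsigma$, by (\ref{drift}), the drift of $V/v$ is at most
\[
c_1R^{-2}(V/v)(v^{\alpha-1}-V^{\alpha-1})\le0.
\]
So $V/v$, stopped at $\varsigma$, is a nonnegative supermartingale, and $\P(V(\varsigma)\ge v(\varsigma))\le V(0)/\eps_1$. On the complementary event $\langle X^+(\varsigma),\phi\rangle\le\lambda$. Since $\langle X^+,\phi\rangle$ is a supermartingale by (\ref{mass}), we obtain
\[
\P\big(|X^+(T)|_1>\sqrt\lambda\big)\le V(0)/\eps_1+\sqrt\lambda .
\]

The same argument applies to $-X$, because $-\Psi_\lambda(-\,\cdot)$ also satisfies (\ref{psi}). Restoring the index $\lambda$ and using (\ref{V}) at $t=0$, we have
\[
\P\big(|X_\lambda(T)|_1>2\sqrt\lambda\big)\le CR^{3d/4}|x|_4+2\sqrt\lambda .
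\]
Along a sequence $\lambda\to0$, $X_\lambda(T)\to X(T)$ in $H^{-1}$ almost surely. On $\{X(T)\ne0\}$ this forces $\liminf|X_\lambda(T)|_1>0$. By Fatou's lemma, $\P(\tau>T)\le CR^{3d/4}|x|_4$. This proves Proposition \ref{prop} and Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{neg}}
Multiplying $X$ by a constant, we may assume $\rho=1$. The notation of Section 3 is no longer in force. Both parts of the theorem rest on the following subsolutions.

Let $A,\ell$ be positive $C^1$ functions on $[t_0,t_1]$. Let $q(t,\xi)\le1$ be of class $C^{1,1}$, with $Q=\{q>0\}$ relatively compact in $[t_0,t_1]\times\OO$. Suppose that the $f_k$ are smooth and that all but finitely many of them vanish on $Q$. Summing over the remaining indices, and given bounded deterministic functions $\gamma_k$, put
\[
w(t,\xi)=\sum_kf_k(\xi)\tilde\beta_k(t),\qquad\tilde\beta_k(t)=\beta_k(t)-\beta_k(t_0)-\int_{t_0}^t\gamma_k(u)\,du.
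\]
For a piecewise constant function $M=M(t)\ge1$ consider the following conditions on $Q$:
\begin{gather}
\ell|\nabla q|+\ell^2|\Delta q|+\ell^2A^\theta|\partial_tq|\le M,\qquad\ell|\nabla q|\ge1/M\ \text{ where }q\le\tfrac12,\label{c1}\\
A'/A+\Lambda(M,\alpha)A^{-\theta}\ell^{-2}+\tfrac12|f|^2\le\textstyle\sum_k\gamma_kf_k,\label{c2}\\
|w|+\ell|\nabla w|+\ell^2|\Delta w|\le M.\label{c3}
\end{gather}

\begin{lemma}\label{sub}
There is $\Lambda(M,\alpha)$, independent of $d$, with the following property. Assume (\ref{c1}) and (\ref{c2}), and let $\underline X=e^wAq_+^{3/\alpha}$. Then $X\ge\underline X$ on $[t_0,t_1]$, almost surely on the event that $X(t_0)\ge\underline X(t_0)$ and (\ref{c3}) holds.
\end{lemma}

\begin{proof}
We stop all processes at the first time when (\ref{c3}) fails. On $Q$,
\[
\Delta(e^{\alpha w}q^3)=e^{\alpha w}\big[6q|\nabla q|^2+3q^2\Delta q+6\alpha q^2\nabla w\cdot\nabla q+q^3(\alpha\Delta w+\alpha^2|\nabla w|^2)\big].
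\]
Hence, with constants depending only on $M$ and $\alpha$,
\[
A\,\partial_t(q^{3/\alpha})-e^{-w}\Delta\underline X^\alpha\le A^\alpha\ell^{-2}\big(Cq^2-cq1_{\{q\le1/2\}}\big)\le\Lambda A^\alpha\ell^{-2}q^{3/\alpha}.
\]
The last inequality holds for large $\Lambda$ because the middle expression is negative for small $q$. By It\^o's formula and (\ref{c2}),
\[
d\underline X=(\Delta\underline X^\alpha-\Phi)\,dt+\underline X\,dW
\]
with a bounded adapted $\Phi\ge0$.

Let $X_\lambda$ solve (\ref{app}) starting from $X(t_0)$ at time $t_0$. Let $\underline X_\lambda$ solve the same equation with the extra drift $-\Phi$, starting from $\underline X(t_0)$. Apply It\^o's formula to $\int j_\eps(\underline X_\lambda-X_\lambda)$, where $j_\eps(v)$ approximates $v^+$ and $0\le j_\eps''\le(2/\eps)1_{(0,\eps)}$. The It\^o correction is $O(\eps)$. Since $\Psi_\lambda'$ is positive and Lipschitz, the diffusion term is at most
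\[
C_\lambda\int_{\{0<\underline X_\lambda-X_\lambda<\eps\}}|\nabla X_\lambda|\,|\nabla(\underline X_\lambda-X_\lambda)|,
\]
which tends to $0$ in $L^1(\Omega\times(t_0,t_1))$ as $\eps\to0$. Taking expectations on the $\mathcal F_{t_0}$-measurable event $\{X(t_0)\ge\underline X(t_0)\}$, we find $\underline X_\lambda\le X_\lambda$ there. Finally, the proof of (\ref{stab}) gives $X_\lambda\to X$ and $\underline X_\lambda\to\underline X$, since $\Phi$ cancels in the difference.
\end{proof}

\begin{lemma}\label{tube}
Let $u_0>0$, and let $K(u)$ be bounded and equal to $K_0$ for large $u$. For a Brownian motion $\beta$ put $\tilde\beta(u)=\beta(u)-\beta(u_0)-\int_{u_0}^uK(v)v^{-1/2}dv$. Then
\[
\P\big(|\tilde\beta(u)|\le\sqrt u\ \text{ for }u_0\le u\le U\big)\ge cU^{-b},\qquad U\ge u_0,
\]
where $c>0$ does not depend on $U$, and $b>0$ depends only on $K_0$.
\end{lemma}

\begin{proof}
Condition on a value of $\tilde\beta(u)$ with $|\tilde\beta(u)|\le\sqrt u/2$. Consider the event that $|\tilde\beta|\le\sqrt u$ on $[u,2u]$ and $|\tilde\beta(2u)|\le\sqrt u/2$. By scaling and the Cameron--Martin theorem, its probability is bounded below by a positive number depending only on $\sup_{[u,2u]}|K|$. Now use the Markov property at the times $2^ju_0$.
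\end{proof}

\subsection*{Proof of (i)}
We may assume that $f=\mu_1e_1$ is positive in $\OO$. By Hopf's lemma there is $u_0\ge1$ such that $|\nabla f|\ge c>0$ on $\{f\le3u_0^{-1/2}\}$. With $u=t+u_0$, take
\[
q=1-(\sqrt u\,f-2)^2,\qquad\ell=u^{-1/2},\qquad A=c_0u^{2/\theta},\qquad\gamma_1=Ku^{-1/2},
\]
where $c_0>0$ is so small that $\underline X(0)\le x$. On $Q$ we have $1<\sqrt u\,f<3$. Hence (\ref{c1}) holds with a constant $M$, and so does (\ref{c3}) as long as $|\tilde\beta_1|\le\sqrt u$. The left side of (\ref{c2}) is at most $C/u$ and its right side is at least $K/u$, so (\ref{c2}) holds for a large constant $K$. Since $\underline X(t)\ne0$ for all $t$, Lemmas \ref{sub} and \ref{tube} give (i). \qed

\subsection*{Proof of (ii)}
We repeat the growth mechanism of (i) in a nested family of balls. Each repetition costs a power of the scale ratio, with an exponent independent of $d$, while the number of independent attempts is the $(d-1)$-th power of that ratio.

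\emph{The noise.} Let $d\ge2$ and write $\xi=(\xi_1,\xi')$. Choose a smooth function $\psi$ with $\psi(v)=0$ for $v\le0$ and $\psi(v)=v$ for $v\ge1$. Choose $\vartheta\in C_c^\infty(B(0,7))$ equal to $1$ on $B(0,6)$. The functions
\[
F_N(\xi)=N^{-1}\psi(N\xi_1)\vartheta(\xi),\qquad N\ge1,
\]
are bounded in $C^1$. Put $N_j=j+d+20$ and $r_{j+1}=r_j/N_j$.

A \emph{cell} of generation $j$ will be a ball $B(\xi^0,7r_j)$, with local coordinates $(\xi-\xi^0)/r_j$. Generation $0$ consists of one ball contained in $\OO$, with label $0$, and we put $\mathcal Z_0=\{0\}$. The children of a cell of generation $j$ are centred at the points with local coordinates
\[
N_j^{-1}(-8,z),\qquad z\in\mathcal Z_{j+1}:=\{z\in16\Z^{d-1}:\ |z|\le N_j-1\},
\]
and $z$ is called the label of the child. The children are disjoint and lie in the part $\{\xi_1<0,\ |\xi|<2\}$ of their parent.

To each cell of generation $j$ attach the function $2^{-j}r_jF_{N_j}$ of its local coordinates. All these functions have disjoint supports. Let $f_{j,z}$ be their sum over the cells of generation $j$ with label $z$, and let $W=\sum f_{j,z}\beta_{j,z}$. Then
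\[
\sum_{j,z}|f_{j,z}|_{C^1}^2\le C\sum_jN_j^{d-1}4^{-j}<\infty .
\]
For a cell of generation $j$ we use its local coordinates, the time unit $T_j=4^jr_j^{-2}$, and the unit $H_j=(T_j/r_j^2)^{1/\theta}$ for $X$. Equation (\ref{eq}) keeps its form, with rescaled Brownian motions. On $\{1\le\xi_1\le11,\ |\xi'|\le2\}$ only two coefficients can be nonzero: that of the cell, which is $\xi_1\vartheta(\xi)$, and that of its parent, which is $2\psi(\xi_1-8)$. On $\{1/N_j\le\xi_1\le3,\ |\xi'|\le2\}$ the only nonzero coefficient is that of the cell, and it equals $\xi_1$. Define
\[
q_u(\xi)=1-(\sqrt u\,\xi_1-2)^2-u(|\xi'|-1)_+^2,\qquad A_0=e^{-3}4^{-1/\theta}.
\]

\emph{Transport phase.} Suppose that at some deterministic time, taken as origin, and in the units of a cell of generation $j\ge1$,
\begin{equation}\label{start}
X\ge A_0\,q_1(\xi_1-8,\xi')_+^{3/\alpha}.
\end{equation}
Apply Lemma \ref{sub} with $\ell=1$, $\gamma=0$ and $q=q_1(\xi_1-p(t),\xi')$, where
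\[
A'=-\Lambda'A^\alpha,\quad A(0)=A_0,\qquad p'=-A^{-\theta},\quad p(0)=8.
\]
Since $p=8-\log(A_0/A)/\Lambda'$, the function $p$ reaches $0$ at a time $t_*$ at which $A$ is still positive. On $[0,t_*]$, condition (\ref{c1}) holds with $M$ independent of $j$ and $\Lambda'$. So does (\ref{c3}), provided that the Brownian motions of the cell and of its parent stay within distance $1$ of their initial values. As $A\le1$, condition (\ref{c2}) holds for a large $\Lambda'$. Thus, at time $t_*$,
\begin{equation}\label{mid}
X\ge A_1\,(q_1)_+^{3/\alpha},
\end{equation}
where $t_*$ and $A_1>0$ do not depend on the cell or on $j$. Decreasing $A_1$, we may assume that $x$ satisfies (\ref{mid}) in the cell of generation $0$.

\emph{Growth phase.} Starting from (\ref{mid}), let the time variable $u$ run through $[1,N_j^2]$. Apply Lemma \ref{sub} with $q=q_u$, $\ell=u^{-1/2}$, $\gamma=K(u)u^{-1/2}$, and a fixed positive function $A$ such that $A(1)=A_1$ and $A(u)=u^{2/\theta}$ for $u\ge d^2$. On $Q$ we have
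\[
1<\sqrt u\,\xi_1<3,\qquad\ell|\nabla q|=2\sqrt{1-q},\qquad\ell^2|\Delta q|\le4+\frac{2d}{\sqrt u},\qquad|\partial_uq|\le\frac4u.
\]
If $|\tilde\beta(u)|\le\sqrt u$, then also $|w|\le3$, $\ell|\nabla w|\le1$ and $\Delta w=0$. So for $u\ge d^2$ conditions (\ref{c1})--(\ref{c3}) hold with
\[
M=12,\qquad K(u)=K_0:=2/\theta+\Lambda(12,\alpha)+9/2 .
\]
For $u<d^2$ they hold with larger constants $M,K$, independent of $j$. By Lemma \ref{tube}, the required event has probability at least $cN_j^{-2b}$. Here $c$ does not depend on $j$, and $b$ depends only on $K_0$, hence \emph{only on $\alpha$}. On this event, at the end of the phase,
\[
X\ge e^{-3}N_j^{4/\theta}\,(q_{N_j^2})_+^{3/\alpha}.
\]
In the coordinates of the child with label $z$,
\[
q_{N_j^2}=1-(\xi_1-10)^2-(|\xi'+z|-N_j)_+^2\ge q_1(\xi_1-8,\xi').
\]
Since $H_{j+1}=(4N_j^4)^{1/\theta}H_j$, every child satisfies (\ref{start}).

\emph{Conclusion.} Divide $[0,\infty)$ into consecutive deterministic intervals: the growth phase of generation $0$, the transport and growth phases of generation $1$, those of generation $2$, and so on. Their lengths tend to infinity. Let $E_{j,z}$ be the event that $\beta_{j,z}$ behaves as required in the phases of generation $j$ and in the transport phase of generation $j+1$. These requirements concern increments over disjoint intervals, so $\P(E_{j,z})\ge cN_j^{-2b}$. The events $E_{j,z}$ are independent, and $\#\mathcal Z_j\ge cN_j^{d-1}$. Therefore, if $d>d_0(\alpha):=2b+1$,
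\[
\P\Big(\bigcap_{j\ge0}\bigcup_{z\in\mathcal Z_j}E_{j,z}\Big)\ge\prod_{j\ge0}\big(1-\exp(-cN_j^{d-1-2b})\big)>0 .
\]
There are countably many cells, so outside one null set the conclusions of Lemma \ref{sub} hold for all of them. On the event above, choose labels $z_j$ such that $E_{j,z_j}$ occurs. They determine a nested sequence of cells, and by induction (\ref{mid}) holds in each of these cells at the start of its growth phase. Thus $X\ne0$ at arbitrarily large times, that is, $\tau=\infty$. \qed

\end{document}
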